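\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GFP}{\mathrm{GFP}}
\newcommand{\GNFP}{\mathrm{GNFP}}
\newcommand{\UNFP}{\mathrm{UNFP}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\GN}{\mathrm{GN}}
\newcommand{\twoexp}{\textup{\textsc{2-ExpTime}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lfp}{\mathbf{lfp}}
\newcommand{\free}{\operatorname{free}}
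\newcommand{\elem}{\operatorname{elem}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title[Definability with a single unravelling]{Deciding Definability in Guarded Fixpoint Logics\\ with a Single Unravelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedikt, Bourhis and Vanden Boom proved that one can decide whether a sentence of
guarded negation fixpoint logic, or more generally a suitably invariant sentence of guarded
second-order logic, is expressible in guarded fixpoint logic or in the width-$k$ fragment of
guarded negation fixpoint logic. We give a short proof that treats both targets at once.
It rests on an unravelling whose nodes are homomorphisms from small patterns into the structure.
We also recover their tight complexity bound by a direct reduction to satisfiability.
\end{abstract}

\maketitle

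\section{Introduction}

Guarded fixpoint logic $\GFP$~\cite{GW99}, unary negation fixpoint logic $\UNFP$~\cite{tCS13}
and guarded negation fixpoint logic $\GNFP$~\cite{BtCS15} combine recursion with relations of
any arity, and yet have decidable satisfiability problems. The reason is that none of their sentences
can tell a structure from a suitable tree-like unravelling of it. All three sit inside guarded
second-order logic $\GSO$~\cite{GHO02}.

Given a sentence of one such logic, can we tell whether it could have been written in a weaker one?
The main theorem of Benedikt, Bourhis and Vanden Boom~\cite{BBV19} says that we can, when the weaker
logic is $\GFP$ or the width-$k$ fragment $\GNFP^k$. One may prescribe which relations the definition
uses and which of them serve as guards. The input may be any $\GSO$ sentence that is invariant under
guarded negation bisimulation of a given width. For input in $\GNFP$ and target $\GFP$ the problem is
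\twoexp-complete. We give a simpler proof of all these statements (Theorem~\ref{thm:main}).

The plan of~\cite{BBV19}, which we keep, is to turn the input $\phi$ into a sentence of the target
logic saying ``my unravelling satisfies $\phi$'', and to compare that sentence with $\phi$.
There are two translations:
\begin{enumerate}
\item a \emph{forward mapping}, from $\phi$ to a description of the trees that code its models;
\item a \emph{backward mapping}, from that description to the target logic.
\end{enumerate}
The difficulty lies in the backward mapping for $\GNFP^k$. A node of the usual unravelling is a set of
at most $k$ elements, labelled by its full atomic type, and guarded negation cannot express such a type.
In~\cite{BBV19} this is overcome by introducing \emph{plump} trees and a \emph{safe} fragment of the
$\mu$-calculus. A three-stage rewriting makes any formula safe over plump trees, and an induction with
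four simultaneous hypotheses translates safe formulas. The target $\GFP$ gets a separate construction.

Our nodes are \emph{maps} instead of sets. A node is a homomorphism from a small pattern into the
structure that is an isomorphism on each guarded set of the pattern. It need not be injective, and its
label is the pattern itself. The statement that a tuple is a node with a given label is then
exactly a quantifier-free formula with guarded negations. So the backward mapping consists of writing
down the acceptance game of an arbitrary modal automaton. No property of trees has to be isolated,
nothing is rewritten, and the two targets differ by one line in the definition of the edges.

For the complexity bound, \cite{BBV19} uses a translation of $\GNFP$ into two-way automata and a further
automaton that simulates the unravelling. We replace both by two applications of one syntactic transformation.

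Apart from elementary fixpoint calculus we use three classical results, stated in
Section~\ref{sec:prelims}: the Janin--Walukiewicz translation, the fixpoint formula for parity games,
and the complexity of $\GFP$ satisfiability. No result of~\cite{BBV19} or~\cite{GHO02} is assumed.

\subsection*{Related work}
Forward and backward mappings for guarded logics are due to Gr\"adel, Hirsch and Otto~\cite{GHO02}, who
used them to characterize $\GFP$ inside $\GSO$. Benedikt, ten Cate and Vanden Boom~\cite{BtCV15} adapted
them to $\UNFP^k$ by adding weakened copies of bags to the unravelling, and the plump unravellings
of~\cite{BBV19} refine that idea. Ours descends from these: our injective nodes are essentially the
``safe restrictions'' of~\cite{BBV19}. From the same paper we take the definability test, the alternation of
interface and bag nodes, and the idea of substituting away the automaton states at bags. What is new is to
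admit all the homomorphisms, so that the graph being unravelled is itself definable in the target logic.

Guarded covers come from~\cite{HO03,BGO14}, and the coding of overlaps by shared names from~\cite{GW99}.
The transformation behind our complexity bound is the \emph{treeification} of B\'ar\'any, Gottlob and
Otto~\cite{BGO14}. B\'ar\'any, ten Cate and Segoufin~\cite{BtCS15} combined it with an auxiliary guard
to decide satisfiability of $\GNFP$; we apply the same devices to definability.

\subsection*{Organization}
Section~\ref{sec:prelims} fixes definitions and background. Section~\ref{sec:high} states the theorem and
reduces its decidability part to one proposition, which is proved in Section~\ref{sec:main}.
Section~\ref{sec:complexity} treats complexity, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelims}

Signatures are finite and relational. Structures are non-empty and may be infinite, and $\equiv$ is
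equivalence over all structures. The \emph{atomic formulas} are $\top$, $\bot$, equalities and relational
atoms. The set of free first-order variables of $\theta$ is $\free(\theta)$, and the \emph{width} of a formula
is the largest size of this set over its subformulas. Throughout, $\sigma_g\subseteq\sigma'\subseteq\sigma$.
The input is over $\sigma$, and the desired definition is over $\sigma'$ with guards from $\sigma_g$.

\subsection{Guardedness}
A \emph{$\sigma_g$-guard} is $\top$, an equality, or an atom whose relation is in $\sigma_g$. A set of elements
is \emph{strictly $\sigma_g$-guarded} if it is exactly the set of arguments of a true instance of such a guard.
It is \emph{$\sigma_g$-guarded} if it is contained in such a set. Thus sets of size at most one are strictly
guarded. The same terms apply to tuples, and a relation is guarded if all its tuples are. When no signature
is mentioned, $\sigma_g$ is meant.

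\subsection{The logics}
Both $\GFP[\sigma',\sigma_g]$ and $\GNFP[\sigma',\sigma_g]$ contain the atomic formulas over $\sigma'$ and the
atoms $X\vec z$ for fixpoint variables $X$. Both are closed under $\wedge$, $\vee$ and least fixpoints
$[\lfp_{X,\vec x}.\,\alpha\wedge\theta](\vec z)$, where $X$ is positive in $\theta$ and $\vec x$ lists the
variables of $\alpha$. In addition,
\begin{itemize}
\item $\GFP$ has negation $\neg\theta$ and guarded quantification $\exists\vec y\,(\alpha\wedge\theta)$;
\item $\GNFP$ has quantification $\exists y\,\theta$ and guarded negation $\alpha\wedge\neg\theta$.
\end{itemize}
In each rule $\alpha$ is a guard with $\free(\theta)\subseteq\free(\alpha)$. We abbreviate $[\sigma,\sigma]$ to
$[\sigma]$. A $\GFP$ sentence becomes a $\GNFP$ sentence when each negation is given the nearest enclosing guard.

The logic $\GNFP^k[\sigma',\sigma_g]$ consists of the formulas of width at most $k$ in \emph{strict normal form}:
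\begin{align*}
\theta&::=\textstyle\bigvee_i\exists\vec y_i\bigwedge_j\psi_{ij},\\
\psi&::=\text{atomic}\ \mid\ X\vec z\ \mid\ \alpha\wedge\theta\ \mid\ \alpha\wedge\neg\theta\ \mid\
[\lfp_{X,\vec x}.\,\alpha\wedge\theta](\vec z),
\end{align*}
where each disjunct of $\theta$ has the same free variables as its guard $\alpha$. (Remark~\ref{rem:liberal}
covers the variant in which a disjunct may have fewer.) Taking $\sigma_g=\emptyset$ gives $\UNFP^k[\sigma']$.
Every $\GNFP[\sigma]$ sentence $\phi$ is equivalent to one in $\GNFP^{|\phi|}[\sigma]$: rename the bound variables
apart, copy each guard into the formula it guards, and put the existential positive parts in disjunctive form.

$\GSO[\sigma]$ is second-order logic with relation quantifiers ranging over $\sigma$-guarded relations.
It contains the logics above, since $[\lfp_{X,\vec x}.\,\alpha\wedge\theta](\vec z)$ can be written
$\forall X\,(\forall\vec x\,(\alpha\wedge\theta\to X\vec x)\to X\vec z)$.

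\begin{thm}[Gr\"adel and Walukiewicz~\cite{GW99}; see also~\cite{BB12,BtCS15}]\label{thm:gw}
Satisfiability of $\GFP$ sentences is \twoexp-complete. For sentences of length $m$ whose width and
arities are at most $w$, it is decidable in time $2^{\poly(m)\cdot 2^{\poly(w)}}$.
\end{thm}

From now on the \emph{target logic} $\cL$ is $\GFP[\sigma',\sigma_g]$ or $\GNFP^k[\sigma',\sigma_g]$ with $k\ge1$.
In the first case we let $k\geq 1$ be an upper bound on the arities in $\sigma_g$.

\subsection{Bisimulations and covers}
In the \emph{$\GN^l[\sigma]$-game} on two $\sigma$-structures, a position is a partial homomorphism $h$ from
one to the other with at most $l$ elements in its domain. Play begins with the empty map. Spoiler may
restrict $h$. He may enlarge its domain within the size bound, and then Duplicator must extend $h$.
If the domain is strictly $\sigma$-guarded he may also invert $h$, and then Duplicator loses unless $h$ is a
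partial isomorphism. A sentence is \emph{$\GN^l[\sigma]$-invariant} if it has the same truth value in any two
structures on which Duplicator can play forever. Every $\GNFP[\sigma]$ sentence $\phi$ is an example,
with $l=|\phi|$~\cite{BtCS15}.

A homomorphism $\pi\colon\fB\to\fA$ of $\sigma'$-structures is \emph{faithful} if it is a partial isomorphism
on every guarded set of $\fB$. A set $Y\supseteq\pi(S)$ \emph{lifts over} $S$ if $\pi$ maps some
set $S'\supseteq S$ isomorphically onto $Y$, both being viewed as induced substructures. We call $\pi$ an
\emph{$\cL$-cover} if it is faithful and $Y\supseteq\pi(S)$ lifts over $S$ whenever
\begin{itemize}
\item (for $\GFP$) $S$ is guarded and $Y$ is strictly guarded;
\item (for $\GNFP^k$) $S$ is strictly guarded and $|Y|\le k$.
\end{itemize}
For structures over a larger signature these notions refer to the $\sigma'$-reducts. The next lemma is the
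usual bisimulation invariance, in the form we need.

\begin{lem}\label{lem:cover}
If $\pi\colon\fB\to\fA$ is an $\cL$-cover, then $\fA$ and $\fB$ satisfy the same $\cL$-sentences.
For $\GFP$ this remains true if fixpoints, though not quantifiers, may use $\sigma'$-guards.
\end{lem}

\begin{proof}
Both cases are inductions on formulas, in which the interpretations of the free fixpoint variables are
assumed to have the property being proved. For a fixpoint formula, the property passes to all its stages by
transfinite induction.

For $\GFP$ the property is that $\fB\models\theta(\vec u)$ iff $\fA\models\theta(\pi\vec u)$, for all guarded
$\vec u$. It holds for atomic formulas by faithfulness, and Boolean connectives preserve it. Witnesses for a guarded
quantifier in $\fB$ project to $\fA$. Witnesses in $\fA$ form, with $\pi\vec u$, a strictly guarded set, which
lifts over $\vec u$. The guard of a fixpoint is treated like any other atom.

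For $\GNFP^k$ the property, for formulas $\psi$ as in the grammar and all $\vec u$, is:
\begin{center}
$\fB\models\psi(\vec u)$ implies $\fA\models\psi(\pi\vec u)$, and conversely if $\pi$ is a partial isomorphism on $\vec u$.
\end{center}
This is clear for atomic formulas. For $\alpha\wedge\theta$ and $\alpha\wedge\neg\theta$, the premise of either
implication gives $\fB\models\alpha(\vec u)$. So $\vec u$ is strictly guarded, and it suffices to show that each
disjunct of $\theta$ holds of $\vec u$ iff it holds of $\pi\vec u$. Witnesses in $\fB$ project to $\fA$.
Witnesses in $\fA$ form, with $\pi\vec u$, a set of size at most $k$; lift it over $\vec u$ and apply the converse
implication to each conjunct. A sentence $\theta$ is handled as $\top\wedge\theta$.
\end{proof}

\subsection{Automata and games}
Let $\cK$ be a rooted directed graph, of any cardinality, with nodes labelled from a finite alphabet. Its
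\emph{$\omega$-expansion} $\cK^\omega$ is the tree of all sequences $v_0(i_1,v_1)\cdots(i_m,v_m)$, where
$v_0\cdots v_m$ is a path from the root and $i_j\in\mathbb N$. Such a sequence is a \emph{copy} of $v_m$ and
has its label.

A \emph{modal automaton} has finitely many states, an initial state $q_0$, and priorities
$\Omega(q)\in\{0,\dots,d\}$. For each state $q$ and label $\lambda$ it has a transition $\Delta(q,\lambda)$.
This is a positive Boolean combination of terms $\Diamond p$ and $\Box p$, where $p$ is a positive Boolean
combination of states. A \emph{step} of the acceptance game from $(q,v)$ evaluates $\Delta(q,\lambda)$ for the
label $\lambda$ of $v$. Eve resolves $\vee$ and chooses a successor $v'$ at $\Diamond$, and Adam does the same
at $\wedge$ and $\Box$. When a state $r$ is reached, play continues from $(r,v')$. A player who cannot move loses.
Eve wins an infinite play if the largest priority seen infinitely often is even. The automaton \emph{accepts}
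$\cK$ if she has a winning strategy from $q_0$ at the root.

\begin{thm}[Janin and Walukiewicz~\cite{JW96}]\label{thm:jw}
From a monadic second-order ($\MSO$) sentence $\Phi$ about labelled trees one can compute a modal automaton
that accepts a graph $\cK$ iff $\cK^\omega\models\Phi$.
\end{thm}

This is the statement from which they deduce their theorem on bisimulation invariance; for the
formulation with modal automata see~\cite{ESV15} or~\cite[Chapter~12]{Ven24}.

Next consider any parity game played in \emph{rounds}. A round starts at a position and has boundedly many
moves. It either ends the play with a winner, or has an \emph{outcome} $(i,v)$ consisting of a priority
$i\le d$ and the next position.

\begin{thm}[\cite{EJ91,Wal02}; see also~\cite{AN01,BKMP19}]\label{thm:parity}
For sets of positions $Z^0,\dots,Z^d$, let $F(Z^0,\dots,Z^d)$ be the set of positions from which Eve can force
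the round to end in a win for her or in an outcome $(i,v)$ with $v\in Z^i$. Her winning region is
\[
\eta_dZ^d\cdots\eta_0Z^0.\,F(Z^0,\dots,Z^d),
\]
where $\eta_i$ is the greatest fixpoint for even $i$ and the least fixpoint for odd $i$.
\end{thm}

This is the familiar formula for parity games, since a round amounts to two moves: Eve announces a strategy
for it, and Adam picks a compatible result.

\section{Decidability via unravelling and equivalence}\label{sec:high}

A sentence is \emph{$\cL$-definable} if it is equivalent to a sentence of $\cL$. The following collects the
definability theorems of~\cite[Sections~4.1, 4.2 and~5.3]{BBV19}.

\begin{thm}\label{thm:main}
Let $\sigma_g\subseteq\sigma'\subseteq\sigma$ and $k,l\ge1$ be given with the input.
\begin{enumerate}
\item $\GFP[\sigma',\sigma_g]$-definability and $\GNFP^k[\sigma',\sigma_g]$-definability are decidable for
$\GN^l[\sigma]$-invariant sentences of $\GSO[\sigma]$. A definition can be computed when one exists.
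\item $\GFP[\sigma',\sigma_g]$-definability is \twoexp-complete for sentences of $\GNFP[\sigma]$.
\end{enumerate}
\end{thm}

As in~\cite{BBV19}, invariance in~(1) is a promise about the input. Part~(1) will follow from the next
proposition, which assumes no invariance.

\begin{prop}\label{prop:key}
One can assign to each $\sigma$-structure $\fA$ a $\sigma$-structure $\fU_\cL(\fA)$ so that:
\begin{enumerate}
\item[(a)] there is an $\cL$-cover $\fU_\cL(\fA)\to\fA$;
\item[(b)] from any $\GSO[\sigma]$ sentence $\phi$ one can compute a sentence $\phi^\cL\in\cL$ such that, for all
$\fA$, we have $\fA\models\phi^\cL$ iff $\fU_\cL(\fA)\models\phi$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:test}
For a $\GSO[\sigma]$ sentence $\phi$ the following are equivalent: $\phi$ is $\cL$-definable; $\phi$ has the
same truth value at both ends of every $\cL$-cover; $\phi\equiv\phi^\cL$.
\end{cor}

\begin{proof}
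The first condition implies the second by Lemma~\ref{lem:cover}, the second implies the third by
Proposition~\ref{prop:key}, and the third implies the first.
\end{proof}

To test $\phi\equiv\phi^\cL$ we use the proposition once more. For $n\ge1$ let $G$ be a fresh $n$-ary relation and
put $\cL^+=\GFP[\sigma\cup\{G\}]$. Let $\fA^+$ be the expansion of $\fA$ in which $G$ holds of all $n$-tuples.

\begin{lem}\label{lem:wide}
If $\pi\colon\fB\to\fA^+$ is an $\cL^+$-cover, then $\fA$ and $\fB$ agree on all sentences of $\GFP[\sigma]$
and $\GNFP^n[\sigma]$, and on all $\GN^l[\sigma]$-invariant sentences with $l\le n$.
\end{lem}

\begin{proof}
Here guardedness refers to $\sigma\cup\{G\}$. Every set $Y$ of at most $n$ elements of $\fA^+$ is strictly guarded.
So it lifts over every guarded $S$ with $\pi(S)\subseteq Y$, and the lift is again guarded. In particular $\pi$
is also a $\GNFP^n[\sigma]$-cover, and Lemma~\ref{lem:cover} deals with the two logics.

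In the game, Duplicator keeps each position from $\fB$ to $\fA$ a restriction of $\pi$, and each position from $\fA$
to $\fB$ the inverse of a restriction of $\pi$ to a guarded set. She extends the former by $\pi$ and the latter
by lifting. Restrictions preserve this form, and by faithfulness so do inversions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Corollary~\ref{cor:test} we must decide whether the $\GSO$ sentence $\theta=(\phi\leftrightarrow\phi^\cL)$ is
valid. Take $n=\max(k,l)$ and compute $\theta^{\cL^+}$. If $\theta$ is valid, then so is $\theta^{\cL^+}$. If
$\theta^{\cL^+}$ is valid, then $\theta$ holds in every $\fU_{\cL^+}(\fA^+)$, and so in every $\fA$, by
Lemma~\ref{lem:wide} applied to $\phi$ and to $\phi^\cL$. Validity of the $\GFP$ sentence $\theta^{\cL^+}$ is
decidable by Theorem~\ref{thm:gw}.
\end{proof}

\section{Identifying \texorpdfstring{$\GFP$ and $\GNFP^k$}{GFP and GNFPk} sentences}\label{sec:main}

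This section proves Proposition~\ref{prop:key}.

\subsection{Unravelling by charts}
Fix $2k$ first-order variables, called \emph{names}. A \emph{shape} is a $\sigma'$-structure $P$ whose universe
is a possibly empty set of at most $k$ names, listed as $\vec x_P$. There are finitely many shapes. A shape is
\emph{guarded} if its universe is guarded in it. In that case we fix a guard $\alpha_P$ that is true in $P$ and
has exactly the variables $\vec x_P$.

A \emph{chart} in $\fA$ is a pair $(P,h)$ of a shape and a faithful homomorphism $h\colon P\to\fA$.
Let $\chi_P(\vec x_P)$ be the conjunction of
\begin{itemize}
\item all atomic formulas over $\vec x_P$ that are true in $P$, including $x=x$ for each name of $P$, and
\item all formulas $\alpha\wedge\neg(\alpha\wedge\beta)$, where $\alpha$ is a guard true in $P$ and $\beta$ is an atomic
formula false in $P$ with $\free(\beta)\subseteq\free(\alpha)$.
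\end{itemize}
The first item expresses that an assignment is a homomorphism, and the second that it is faithful. So
\begin{equation}\label{eq:chart}
(P,h)\text{ is a chart}\quad\text{iff}\quad\fA\models\chi_P(h\vec x_P).
\end{equation}

\begin{exa}
Let $\sigma_g=\sigma'=\{E\}$, and let $P$ consist of the edges $Exy$ and $Exz$. Then $\chi_P$ fixes the atomic types of
$(x,y)$ and $(x,z)$. It excludes neither $Eyz$ nor $y=z$, which would take an unguarded negation.
\end{exa}

For a guarded shape $P$ and a shape $H$, write $P\le H$ if $P$ is an induced substructure of $H$. Write
$P\rightsquigarrow H$ if $P$ and $H$ induce the same structure on their common names and
\begin{itemize}
\item (for $\GFP$) $H$ is guarded;
\item (for $\GNFP^k$) every name of $P$ is a name of $H$.
\end{itemize}
The graph $\cK(\fA)$ has a \emph{bag node} for each chart, and a separate \emph{interface node} for each chart with a
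guarded shape. A node is labelled by its shape. The edges lead
\begin{itemize}
\item from an interface node $(P,g)$ to each bag node $(H,h)$ such that $P\rightsquigarrow H$ and $g,h$ agree on the common names;
\item from a bag node $(H,h)$ to the interface node $(P,h|_P)$, for each guarded $P\le H$.
\end{itemize}
The root is the unique interface node without names.

Any tree $\cT$ labelled by shapes has a \emph{decoding} $\fD(\cT)$. Its elements are classes $[t,x]$ of pairs of a
node $t$ and a name $x$ in its label. Here $(t,x)$ and $(t',x')$ are identified iff $x=x'$ and this name occurs in
every label on the path between $t$ and $t'$. Its facts are the $R([t,x_1],\dots,[t,x_r])$ such that
$Rx_1\dots x_r$ is true in the label of $t$. In particular the relations outside $\sigma'$ are empty. Let $\elem(t)$ be
the set of all elements $[t,x]$. We define
\[
\fU_\cL(\fA)=\fD\bigl(\cK(\fA)^\omega\bigr).
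\]
Each node $t$ of $\cK(\fA)^\omega$ is a copy of a chart $(P_t,h_t)$. Adjacent charts agree on common names, so
$\pi([t,x])=h_t(x)$ defines a homomorphism $\pi\colon\fU_\cL(\fA)\to\fA$.

\begin{lem}\label{lem:unravel}
The map $\pi$ is an $\cL$-cover.
\end{lem}

\begin{proof}
First, $x\mapsto[t,x]$ is an isomorphism from $P_t$ onto the substructure induced on $\elem(t)$. It is clearly a
bijective homomorphism. If a fact about $\elem(t)$ comes from a node $t'$, then its names occur all along the path from
$t'$ to $t$. Adjacent shapes agree on common names, so the fact is true in $P_t$ too.

Second, each strictly guarded set $S$ is $\elem(t)$ for an interface node $t$. For $S=\emptyset$ take the root.
Otherwise $S\subseteq\elem(t')$ for some $t'$, and by passing to the parent if necessary we may take $t'$ to be a bag
node. The names of $S$ induce a guarded shape $P\le P_{t'}$, so a child of $t'$ is as required.

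At an interface node $h_t$ is an embedding, since $P_t$ is guarded. By the two observations, $\pi$ is faithful.

Now let $S$ and $Y$ be as in the lifting condition, so that $|Y|\le k$. Choose an interface node $t$ with
$S\subseteq\elem(t)$, and with equality if $S$ is strictly guarded. Name the elements of $\pi(S)$ as $t$ names those of $S$,
and give the other elements of $Y$ distinct names outside $P_t$. This turns the substructure induced on $Y$ into a
chart $(H,h)$ in which $h$ is an isomorphism onto $Y$. The embeddings $h$ and $h_t$ agree on the common names, so
$H$ and $P_t$ induce the same structure there. For $\GFP$ the shape $H$ is guarded, because $Y$ is strictly guarded.
For $\GNFP^k$ it has all the names of $P_t$, because $S=\elem(t)$. Hence some child $t'$ of $t$ is a copy of $(H,h)$, and
$\elem(t')$ is a lift of $Y$ over $S$.
\end{proof}

\subsection{Forward mapping}
This step is the standard interpretation of a structure in its tree code.

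\begin{lem}\label{lem:fwd}
From a $\GSO[\sigma]$ sentence $\phi$ one can compute a modal automaton that accepts $\cK(\fA)$ iff
$\fU_\cL(\fA)\models\phi$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:jw} it suffices to express $\fD(\cT)\models\phi$ in $\MSO$ over $\cT$. Represent an element by a
node and a name, so that $\exists y$ becomes a node quantifier and a finite disjunction. The definitions of equality and of
the facts of $\fD(\cT)$ mention only labels and paths, so they are expressible in $\MSO$. Each tuple of a
$\sigma$-guarded relation lies within some $\elem(t)$. Such a relation of arity $r$ is therefore represented by sets of
nodes, one for each $r$-tuple of names, which are decoded in the same way as the labels. A relation quantifier becomes a
block of set quantifiers, restricted by the condition that the represented relation is $\sigma$-guarded. That condition
is first-order over $\fD(\cT)$, so it has already been translated.
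\end{proof}

\subsection{Backward mapping}

\begin{lem}\label{lem:bwd}
From a modal automaton over the alphabet of shapes one can compute an $\cL$-sentence that holds in $\fA$ iff the
automaton accepts $\cK(\fA)$.
\end{lem}

\begin{proof}
Group the steps of the acceptance game into rounds of two. A round leads from a state $q$ at an interface node, through
a state $r$ at a bag node, to a state $s$ at an interface node. Give it the priority
$i(r,s)=\max(\Omega(r),\Omega(s))$. This does not change the winner of any play.

We write down the operator $F$ of Theorem~\ref{thm:parity}. A set $Z^i$ of positions is represented by relations
$Z^i_{q,P}$, one for each state $q$ and guarded shape $P$. The position $(q,(P,g))$ belongs to $Z^i$ iff $g\vec x_P$
belongs to $Z^i_{q,P}$. For the second step of a round, let $\gamma_{r,H}$ be obtained from $\Delta(r,H)$ by replacing
\begin{align*}
\Diamond p\quad&\text{by}\quad\bigvee_{P\le H}\,p\bigl[s:=Z^{i(r,s)}_{s,P}\,\vec x_P\bigr],\\
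\Box p\quad&\text{by}\quad\bigwedge_{P\le H}\,p\bigl[s:=Z^{i(r,s)}_{s,P}\,\vec x_P\bigr].
\end{align*}
Here $P$ ranges over guarded shapes, and the brackets denote substitution for all the states in $p$. For the first step,
let $F_{q,P}$ be obtained from $\chi_P\wedge\Delta(q,P)$ by replacing
\begin{align*}
\Diamond p\quad&\text{by}\quad\phantom{\neg}\bigvee_{H:\,P\rightsquigarrow H}\exists\vec y\,
\bigl(\chi_H\wedge p[r:=\gamma_{r,H}]\bigr),\\
\Box p\quad&\text{by}\quad\neg\bigvee_{H:\,P\rightsquigarrow H}\exists\vec y\,
\bigl(\chi_H\wedge\neg p[r:=\gamma_{r,H}]\bigr),
\end{align*}
where $\vec y$ lists the names of $H$ that are not in $P$. By~\eqref{eq:chart}, in each of the four replacements the
connectives and quantifiers range over exactly the successors of the current node. So the formulas $F_{q,P}$ define $F$.
They are positive in all the $Z^i_{s,P'}$. They hold only of charts, so the fixpoints are the same whether computed over
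sets of positions or over arbitrary relations. By Theorem~\ref{thm:parity}, Eve's winning region is the family
\[
(W_{q,P})_{q,P}=\eta_dZ^d\cdots\eta_0Z^0.\,(F_{q,P})_{q,P}.
\]
The sentence we want is the disjunction of the $W_{q_0,P}$ over the shapes $P$ without names. It remains to check that it
can be written in $\cL$.

For $\GFP$, each quantifier block in $F_{q,P}$ is guarded by the conjunct $\alpha_H$ of $\chi_H$.

For $\GNFP^k$, note that $p[r:=\gamma_{r,H}]$ is a Boolean combination of atoms $Z\vec x_{P'}$ with $P'\le H$ guarded.
Put it, or its negation, in disjunctive normal form. Replace each literal $\neg Z\vec x_{P'}$ by
$\alpha_{P'}\wedge\neg Z\vec x_{P'}$, which is harmless because $\chi_H$ implies $\alpha_{P'}$. Move the disjunction
outside $\exists\vec y$. Each disjunct now has width at most $k$ and free variables exactly $\vec x_P$, since
$P\le H$. So both replacements, prefixed by $\alpha_P\wedge{}$, are formulas $\psi$ of the strict normal form. Putting
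$\Delta(q,P)$ in disjunctive normal form, with $\chi_P$ in each disjunct, brings $F_{q,P}$ into $\GNFP^k$.
An empty disjunction is written $\alpha_P\wedge\bot$.

Finally, for both targets, guard each component $(q,P)$ of each fixpoint by $\alpha_P$, which $F_{q,P}$ implies.
The Beki\v{c} principle~\cite{AN01} removes simultaneous fixpoints by substituting, for atoms $Z\vec x_P$, fixpoint
formulas with the same free first-order variables. A greatest fixpoint of $\alpha_P\wedge\theta$ in $Z$ is
\[
\alpha_P\wedge\neg\bigl[\lfp_{Z,\vec x_P}.\,\alpha_P\wedge(\alpha_P\wedge\neg\theta')\bigr](\vec x_P),
\]
where $\theta'$ is $\theta$ with $\alpha_P\wedge\neg Z\vec x_P$ in place of $Z\vec x_P$. Both operations stay inside $\cL$.
\end{proof}

Lemma~\ref{lem:unravel} gives Proposition~\ref{prop:key}(a), and Lemmas~\ref{lem:fwd} and~\ref{lem:bwd} give~(b).
The proof of Theorem~\ref{thm:main}(1) is complete.

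\begin{rem}\label{rem:liberal}
Suppose that in the definition of $\GNFP^k$ a disjunct may omit some variables of its guard. Then require lifting over all
guarded sets $S$, and drop the condition that $H$ has all the names of $P$ from the definition of
$P\rightsquigarrow H$. In Lemma~\ref{lem:cover}, lift over the values of the free variables of the disjunct at hand.
With these changes the proof applies to this variant as well.
\end{rem}

\section{The complexity of \texorpdfstring{$\GFP$}{GFP}-definability}\label{sec:complexity}

We now prove Theorem~\ref{thm:main}(2). Let $\cL=\GFP[\sigma',\sigma_g]$, let $\phi$ be a $\GNFP[\sigma]$ sentence, and let $N$
be the size of the input, with arities written in unary.

\subsection*{Upper bound}
We use the same test as before, with a cheaper way of computing $\phi^\cL$.

\begin{lem}\label{lem:tree}
In time $2^{\poly(N)}$ one can compute a $\GFP[\sigma']$ sentence $\phi^\circ$ of width $\poly(N)$ such that, for all $\fA$,
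we have $\fA\models\phi^\circ$ iff $\fU_\cL(\fA)\models\phi$.
\end{lem}

For this target every shape occurring in $\cK(\fA)$ is guarded. So in $\fU=\fU_\cL(\fA)$ every set $\elem(t)$ is strictly
guarded, and every relation is guarded. Call a formula \emph{acyclic} if it is built from atomic formulas by
$\wedge$ and $\sigma_g$-guarded existential quantification. We begin with a form of treeification~\cite{BGO14}.

\begin{clm}\label{clm:tree}
Let $\xi(\vec x)$ be an existential positive formula of size $O(N)$ over fresh predicates $C_1,\dots,C_m$. In time
$2^{\poly(N)}$ one can compute a disjunction $\xi^\circ(\vec x)$ of acyclic formulas, each of size $\poly(N)$, that agrees with
$\xi$ on guarded tuples in every expansion of every $\fU_\cL(\fA)$ by guarded relations $C_j$.
\end{clm}

\begin{proof}
Let $\xi^\circ$ be the disjunction of all acyclic formulas over $\sigma_g\cup\{C_1,\dots,C_m\}$ that imply $\xi$, have their
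free variables among $\vec x$, and have at most $cN^2$ symbols, for a large enough constant $c$. Up to renaming bound
variables there are $2^{\poly(N)}$ candidates. Each is a conjunctive query, so we can test whether it implies $\xi$ by
evaluating $\xi$ on its canonical structure.

Clearly $\xi^\circ$ implies $\xi$. Conversely, let $\xi(\vec u)$ hold with $\vec u$ guarded. This is witnessed by $O(N)$
elements and $C_j$-facts. Choose a tree node containing $\vec u$, and one containing each of these elements and facts.
Re-root the tree at the first node and close the chosen set under least common ancestors. With the inherited order this
is a tree of $O(N)$ nodes, in which the nodes containing any one element are still connected. Give each element of
these nodes its own variable, using variables from $\vec x$ for $\vec u$. From the leaves upward, put
\[
\delta_t=\exists\vec y_t\,\Bigl(\alpha_t\wedge\kappa_t\wedge\bigwedge_{t'\text{ child of }t}\delta_{t'}\Bigr).
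\]
Here $\alpha_t$ is a strict guard for $\elem(t)$, and $\kappa_t$ is the conjunction of the facts for which $t$ was chosen. The
tuple $\vec y_t$ lists the elements of $t$ that are not in its parent or, at the root, not in $\vec u$. By connectedness no
variable is quantified twice, and those of $\vec u$ stay free. Conjoin the formula at the root with the equalities among the entries
of $\vec u$. The result is acyclic, has $O(N^2)$ symbols and holds of $\vec u$. It implies $\xi$ because it asserts all the
witnessing facts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Relations outside $\sigma'$ are empty in $\fU$. So first replace by $\bot$ each atom that uses one, and each guarded negation
or fixpoint formula that has such an atom as its guard.

Let $\theta$ be the whole sentence, or the operand of a guarded negation or a fixpoint. Then $\theta$ arises from an
existential positive formula $\xi$ by substituting, for the predicates $C_j$, atomic formulas, fixpoint atoms, guarded
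negations and fixpoint formulas. Working from the inside out, replace each such $\xi$ by $\xi^\circ$, and call the result $\phi^\circ$.

In $\fU$ all stages of all fixpoints are guarded relations. Hence every formula substituted for a $C_j$ defines a guarded
relation. Moreover the value of $\theta$ matters only at tuples satisfying its guard, or at the empty tuple if $\theta$ is the
whole sentence, and these tuples are guarded. By Claim~\ref{clm:tree}, $\phi$ and $\phi^\circ$ agree in $\fU$. Fixpoint variables
remain positive, and all quantifiers of $\phi^\circ$ are $\sigma_g$-guarded. So $\fU$ and $\fA$ agree on $\phi^\circ$ by
Lemma~\ref{lem:cover}.

Each of the at most $N$ levels of nesting multiplies the size by $2^{\poly(N)}$, which gives size $2^{\poly(N)}$ in all.
The width is bounded by the widths of $\phi$ and the formulas $\xi^\circ$.
\end{proof}

Since $\phi^\circ\equiv\phi^\cL$, Corollary~\ref{cor:test} says that $\phi$ is $\cL$-definable iff $\phi\equiv\phi^\circ$. Take
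$n=|\phi|$, and let $\phi^+$ be the result of Lemma~\ref{lem:tree} for the target $\cL^+$. We claim that
\[
\phi\equiv\phi^\circ\quad\text{iff}\quad\phi^+\equiv\phi^\circ.
\]
Suppose $\phi\equiv\phi^\circ$. For a $(\sigma\cup\{G\})$-structure $\fA$ and $\fB=\fU_{\cL^+}(\fA)$ we have
\[
\fA\models\phi^+\iff\fB\models\phi\iff\fB\models\phi^\circ\iff\fA\models\phi^\circ,
\]
where the last step uses $\phi^\circ\in\cL^+$. Conversely, suppose $\phi^+\equiv\phi^\circ$. As $\phi$ is equivalent to a
$\GNFP^n[\sigma]$ sentence, Lemma~\ref{lem:wide} gives, for every $\sigma$-structure $\fA$,
\[
\fA\models\phi\iff\fU_{\cL^+}(\fA^+)\models\phi\iff\fA^+\models\phi^+\iff\fA\models\phi^\circ.
\]
Now $\phi^+\leftrightarrow\phi^\circ$ is a $\GFP$ sentence of length $2^{\poly(N)}$ with width and arities $\poly(N)$. By
Theorem~\ref{thm:gw} its validity is decidable in time $2^{2^{\poly(N)}}$.

\subsection*{Lower bound}
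Like~\cite{BBV19}, we reduce from unsatisfiability of $\GFP$. Given a $\GFP[\tau]$ sentence $\theta$, take a fresh binary relation $E$,
put $\sigma_g=\sigma'=\sigma=\tau\cup\{E\}$, and write
\[
\phi=\theta\wedge\exists xyz\,(Exy\wedge Eyz\wedge Ezx)
\]
in $\GNFP[\sigma]$. If $\theta$ is unsatisfiable, then $\bot$ defines $\phi$. Otherwise take a model $\fM$ of $\theta$ and an element
$a$ of it. Let $\fM_j$ consist of $j$ disjoint copies of $\fM$, with a directed $E$-cycle through the copies of $a$. The projection
$\fM_3\to\fM$ is a $\GFP[\tau]$-cover, so $\fM_3\models\phi$. Reducing the index of a copy modulo $3$ gives a
$\GFP[\sigma]$-cover $\fM_6\to\fM_3$, because every guarded set lies within one copy or is an edge of the cycle. But $\fM_6$ has no
$E$-triangle. By Lemma~\ref{lem:cover}, $\phi$ is not $\GFP[\sigma]$-definable. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conc}

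Once the nodes of the unravelling are charts, the target logic can describe the graph on which the automaton runs, and
the backward mapping is a transcription of the acceptance game. We have not treated the interpolation results
of~\cite{BBV19}. Nor does our argument settle the questions raised there about the exact complexity of
$\GNFP^k$-definability, definability in $\GNFP$ without a width bound, or definability over finite structures.

\end{document}
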